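\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\,d\lambda}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{claim}[1]{\head{#1.}\itshape}{\par\medskip}
\newcommand{\proof}{\noindent\textit{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{\bf Demailly's estimate on Monge--Amp\`ere operators\\
derived from the Gram--Schmidt process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Demailly proved that if a plurisubharmonic function $\varphi$ on an open
subset of $\C^n$ has compactly supported singularities and Monge--Amp\`ere
mass at most $M<n^n$, then the integral of $e^{-2\varphi}$ obeys an a priori
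bound. We give a short and elementary proof, with an explicit constant.
Orthogonalizing the monomials in a weighted $L^2$ norm and multiplying the
results produces a monic polynomial whose logarithm bounds the weight from
below. The required integral is then estimated one variable at a time.

\medskip\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte et \'el\'ementaire, avec constante explicite,
de la majoration de Demailly pour l'int\'egrale de $e^{-2\varphi}$ lorsque
la masse de Monge--Amp\`ere de $\varphi$ est au plus $M<n^n$. Elle consiste
\`a minorer le poids par le logarithme d'un produit de polyn\^omes
orthogonaux unitaires.

\medskip\noindent\textbf{Key words.}
Monge--Amp\`ere mass, plurisubharmonic function, Gram determinant, monic
polynomial, Moser--Trudinger inequality.

\medskip\noindent\textbf{AMS Classification.} 32W20, 32U05, 32A25.

\section*{1. Main result}

Throughout, $dd^c=\frac i\pi\partial\overline\partial$, the letter $\lambda$
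denotes Lebesgue measure, $D$ is the open unit polydisk of $\C^n$, and
``psh'' means plurisubharmonic. We prove the main theorem of [Dem09] in the
following effective form.

\begin{claim}{(1.1) Main Theorem}
Let $K$ be a compact subset of an open set $\Omega\subset\C^n$. Let
$\varphi$ be psh on $\Omega$, with $\varphi\ge-A$ on $\Omega\setminus K$ and
\[
\int_\Omega(dd^c\varphi)^n\le M,\qquad 0<M<n^n.
\]
If $K$ lies in an open polydisk of radius $R$, then
\[
\int_Ke^{-2\varphi}\dl\le(\pi R^2)^n\,e^{2A}
\Big(\frac{2n}{n-M^{1/n}}\Big)^{n+1}.
\]
\end{claim}

Three comments on the statement are in order.

\head{(1.2)} This contains Theorem 1.1 of [Dem09], where it is assumed in
addition that $\varphi\le0$ off $K$ and the constant is not specified. The
set $\Omega$ need not be pseudoconvex. As noted there, the function
$n\log|z|$ shows that the threshold $n^n$ cannot be raised.

\head{(1.3)} We need two facts about the Monge--Amp\`ere operator, and only
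to pass from smooth functions to general ones. The first is its definition
[BT82, Dem93]: if $v$ is psh and locally bounded outside a compact set, then
$(dd^cv)^n=dd^c\big(v\,(dd^cv)^{n-1}\big)$. The second is the
Bedford--Taylor convergence theorem [BT82]: if psh functions $v_j$ decrease
to a locally bounded psh function $v$, then $(dd^cv_j)^n\to(dd^cv)^n$ weakly.

\head{(1.4)} The bound depends on $K$ only through $R$. So if $\Omega$ is
bounded and $\varphi$ has zero boundary values, we may let $K$ exhaust
$\Omega$ and let $A$ tend to $0$. This gives the global estimate of
Zeriahi's appendix to [Dem09].

\medskip
Theorem 1.1 will follow by truncation from an inequality for smooth
functions, which we prove directly.

\begin{claim}{(1.5) Theorem}
Let $\psi$ be a smooth psh function on an open set $\Omega\subset D$, such
that $U=\{\psi<0\}$ is relatively compact in $\Omega$. Put
$E=\int_U(-\psi)(dd^c\psi)^n$. Then for $0<\gamma<1$,
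\[
\int_Ue^{-2\gamma\psi}\dl\le\Big(\frac\pi{1-\gamma}\Big)^n
\exp\Big(\frac{2\gamma E}{(n+1)^{n+1}}\Big).
\]
\end{claim}

This is a version of the quasi-sharp Moser--Trudinger inequality of Berman
and Berndtsson [BB22]. Our proof finds, for each $\delta>0$, an integer $m$
and a polynomial $Q$ with lexicographic leading term $(z_1\cdots z_n)^m$
such that
\[
\psi\ge\frac1m\log|Q|-\frac E{(n+1)^{n+1}}-\delta\qquad\text{on }U.
\]
The integral of $|Q|^{-2\gamma/m}$ has a bound independent of $Q$ and $m$,
so it does not matter how large $m$ has to be.

Let us compare this with the earlier proofs known to us. Demailly deduced
his estimate from the inequality of Corti and de Fernex--Ein--Musta\c t\u a
[dFEM04], using approximation by the Ohsawa--Takegoshi theorem and the
Demailly--Koll\'ar semicontinuity theorem. He asked for a direct analytic
proof. One was found by \AA hag, Cegrell, Ko\l odziej, Ph\d am and Zeriahi
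[ACKPZ09]. It is an induction on the dimension, based on the energy of slices
in Cegrell's classes, relative extremal functions, capacity estimates and a
subextension theorem. The proof in [BB22] also uses the energy of slices, and
closes the induction by a duality between energy and entropy. Very recently
the best constants on the ball were obtained by classifying the solutions of
a Monge--Amp\`ere mean field equation; see Deng, Wang, Wang and Zhou
[DWWZ26], who also report related work of Chen and Ma.

The argument below solves no equation, and it needs no envelopes, capacities,
slicing of currents or local algebra. Beyond (1.3), its tools are the mean
value inequality, a Gaussian integral, linear algebra and the factorization
of polynomials in one variable. The exponent $n+1$ in Theorem 1.1 is larger
than those of [ACKPZ09] and [BB22]. An appendix, not needed for the main
theorem, lowers it to the optimal value $1$ by the same method.

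The ingredients have a history of their own. Lemma 2.2 is the easiest case of
Berman's local holomorphic Morse inequalities [Ber04], with the mean value
proof found in [Bern03]. The link between Gram determinants and the energy
$E$ comes from Donaldson [Don05] and Berman--Boucksom [BBo10]. Splitting such
determinants along monic polynomials goes back to Zakharyuta [Zak75], and
leading monomials are central to [dFEM04]. The zero set of $Q$ is a divisor
of basis type in the sense of Fujita--Odaka [FO18]. The work closest in
spirit to ours is that of Rubinstein--Tian--Zhang [RTZ21] and Zhang [Zha24],
who derive Moser--Trudinger inequalities on projective manifolds from such
divisors. They obtain uniformity in the weight from Demailly--Koll\'ar
semicontinuity and Berndtsson's positivity theorem. What we add is that in
$\C^n$ the elementary Lemma 2.1 supplies this uniformity, and that the
resulting argument proves Demailly's theorem.

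\section*{2. Proof of the integral estimate}

Order the monomials lexicographically, comparing first the exponents of
$z_n$, then those of $z_{n-1}$, and so on. Call a polynomial \emph{monic of
exponent} $\alpha\in\N^n$ if its largest monomial is $z^\alpha$, with
coefficient $1$. A product of monic polynomials is monic, and the exponents
add.

\begin{claim}{(2.1) Lemma}
If $Q$ is monic of exponent $(m,\dots,m)$ with $m\ge1$, and $0<\gamma<1$,
then
\[
\int_D|Q|^{-2\gamma/m}\dl\le\Big(\frac\pi{1-\gamma}\Big)^n.
\]
\end{claim}

\proof Write $z=(z',z_n)$. The polynomial $Q$ has degree $m$ in $z_n$, and
the coefficient $Q'(z')$ of $z_n^m$ is monic of exponent $(m,\dots,m)$ in
$n-1$ variables ($Q'=1$ if $n=1$). Fix $z'$ with $Q'(z')\ne0$ and factor
$Q=Q'(z')\prod_{i=1}^m(z_n-\zeta_i)$. By the inequality of arithmetic and
geometric means,
\[
|Q|^{-2\gamma/m}\le|Q'(z')|^{-2\gamma/m}\;
\frac1m\sum_{i=1}^m|z_n-\zeta_i|^{-2\gamma}.
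\]
The integral of $|z_n-\zeta|^{-2\gamma}$ over the unit disk is largest for
$\zeta=0$, where it equals $\pi/(1-\gamma)$. Integrate in $z_n$ and repeat
with $Q'$.\qed

The Monge--Amp\`ere operator enters through the next lemma. For smooth $\psi$
we write
\[
(dd^c\psi)^n=n!\,h\dl,\qquad h=(2/\pi)^n\det(\psi_{j\bar l}).
\]

\begin{claim}{(2.2) Lemma}
Let $\psi$ be smooth and psh on $\Omega$, let $L\subset\Omega$ be compact,
and let $\eps>0$. There is a constant $C\ge0$ such that, for all $x\in L$,
all $t\ge0$ and all holomorphic $f$ on $\Omega$,
\[
|f(x)|^2e^{-2t\psi(x)}\le b_t(x)\int_\Omega|f|^2e^{-2t\psi}\dl,
\qquad\text{where }\ b_t=(h+\eps)\,t^n+C.
\]
\end{claim}

\proof Put $H_x(w)=\sum\psi_{j\bar l}(x)w_j\overline w_l+\eta|w|^2$, with
$\eta>0$ so small that $(2/\pi)^n\det H_x\le h(x)+\eps/2$ on $L$. By Taylor's
formula there is $r>0$ such that, for $x\in L$ and $|w|<r$, we have
$x+w\in\Omega$ and
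\[
\psi(x+w)\le\psi(x)+\operatorname{Re}p_x(w)+H_x(w),
\]
where $p_x$ is a holomorphic polynomial vanishing at $0$. The function
$g(w)=f(x+w)e^{-tp_x(w)}$ is holomorphic. On each circle
$\{e^{is}w:s\in\R\}$ the form $H_x$ is constant, and the mean of $|g|^2$ is
at least $|g(0)|^2=|f(x)|^2$. Hence
\[
\int_\Omega|f|^2e^{-2t\psi}\dl\ge
e^{-2t\psi(x)}\int_{|w|<r}|g|^2e^{-2tH_x}\dl\ge
|f(x)|^2e^{-2t\psi(x)}I_t(x),
\]
where $I_t(x)=\int_{|w|<r}e^{-2tH_x}\dl$. As $t\to\infty$,
\[
t^nI_t(x)=\int_{|w|<r\sqrt t}e^{-2H_x}\dl\longrightarrow
\frac{(\pi/2)^n}{\det H_x},
\]
uniformly on $L$ because $H_x\ge\eta|w|^2$. Thus $1/I_t\le(h+\eps)t^n$ on $L$
for $t$ larger than some $t_0$. For $t\le t_0$ we have
$1/I_t\le C:=\max_L1/I_{t_0}$.\qed

\head{(2.3) Proof of Theorem 1.5.}
Fix $\eps>0$, and let $b_t$ be given by Lemma 2.2 with $L=\overline U$. Let
$u$ be the bounded function equal to $\psi$ on $U$ and to $0$ on
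$D\setminus U$, and put
\[
\|f\|_t^2=\int_D|f|^2e^{-2tu}\dl.
\]
Since $u\le\psi$ on $\Omega$, every polynomial $f$ satisfies
\[
|f|^2e^{-2t\psi}\le b_t\,\|f\|_t^2\qquad\text{on }U.\tag{2.4}
\]
For an integer $k\ge1$, set
\[
S=\{\alpha\in\N^n:|\alpha|\le(n+1)k\},\qquad N=\#S,\qquad m=kN.
\]
Then $m\sim(n+1)^nk^{n+1}/n!$ as $k\to\infty$. As $\alpha$ runs over $S$, the
$n+1$ integers $\alpha_0=(n+1)k-|\alpha|,\ \alpha_1,\dots,\alpha_n$ play
symmetric roles, so each has mean value $k$. In other words,
$\sum_{\alpha\in S}\alpha=(m,\dots,m)$.

We first estimate the Gram determinant $\Delta(t)$ of the monomials
$(z^\alpha)_{\alpha\in S}$ for the norm $\|\cdot\|_t$. A change of basis
multiplies the function $\Delta$ by a constant. We may therefore compute its
logarithmic derivative at a given $t$ in a basis $(e_j)$ that is orthonormal
for this $t$. The derivative of the determinant at the identity matrix is the
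trace, so
\[
\frac{\Delta'(t)}{\Delta(t)}
=\int_U(-2\psi)\sum_j|e_j|^2e^{-2t\psi}\dl\le\int_U(-2\psi)\,b_t\dl.
\]
The inequality is (2.4), applied at each point $x$ to
$f=\sum_j\overline{e_j(x)}\,e_j$, for which
$f(x)=\|f\|_t^2=\sum_j|e_j(x)|^2$. The monomials are orthogonal for $t=0$, so
$\Delta(0)\le\pi^{nN}$. Integrating from $0$ to $k$, we get
\[
\log\Delta(k)\le\frac{2E_\eps\,k^{n+1}}{(n+1)!}+O(k^n),
\qquad E_\eps=n!\int_U(-\psi)(h+\eps)\dl,
\]
and consequently
\[
\limsup_{k\to\infty}\frac1m\log\Delta(k)\le\frac{2E_\eps}{(n+1)^{n+1}}.
\tag{2.5}
\]

Now apply the Gram--Schmidt process for $\|\cdot\|_k$ to the same monomials,
taken in increasing order, without normalizing. This gives orthogonal
polynomials $P_\alpha$, $\alpha\in S$, with $P_\alpha$ monic of exponent
$\alpha$. The change of basis is triangular with unit diagonal, so
$\prod_\alpha\|P_\alpha\|_k^2=\Delta(k)$. The product
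$Q=\prod_\alpha P_\alpha$ is monic of exponent $(m,\dots,m)$.

On $U$ we have $b_k\le C'k^n$, with $C'$ independent of $k$. Multiplying the
$N$ inequalities (2.4) for $f=P_\alpha$ and $t=k$ gives
$|Q|^2e^{-2m\psi}\le(C'k^n)^N\Delta(k)$, that is,
\[
e^{-2\psi}\le(C'k^n)^{1/k}\,\Delta(k)^{1/m}\,|Q|^{-2/m}
\qquad\text{on }U.\tag{2.6}
\]
Raise this to the power $\gamma$ and integrate by Lemma 2.1. Then let
$k\to\infty$, using (2.5), and finally let $\eps\to0$, so that
$E_\eps\to E$.\qed

\head{(2.7) Proof of Theorem 1.1.}
Translations and dilations preserve the Monge--Amp\`ere mass. After such a
change of variables, adding $A$ to $\varphi$ and shrinking $\Omega$, we may
assume that $R=1$, $A=0$ and $K\subset\Omega\subset D$.

Fix $T>0$ and put $v=\max(\varphi,-T)$. Convolution gives smooth psh
functions $v_j$ decreasing to $v$ on an open set $\Omega'$ with
$K\subset\Omega'\Subset\Omega$. They satisfy $v_j\ge-T$ and
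$\{v_j<0\}\subset K$. Choose $\chi\in C_c^\infty(\Omega')$ with
$0\le\chi\le1$ and $\chi=1$ near $K$. Since $v=\varphi$ near the support of
$dd^c\chi$, the two facts in (1.3) give
\[
\limsup_{j\to\infty}\int_K(dd^cv_j)^n\le\int\chi\,(dd^cv)^n
=\int v\,dd^c\chi\wedge(dd^cv)^{n-1}=\int\chi\,(dd^c\varphi)^n\le M.
\]
For $\tau>0$, Theorem 1.5 thus applies on $\Omega'$ to $\psi=\tau v_j$, with
$E\le\tau^{n+1}T(M+o(1))$. By monotone convergence,
\[
e^{2\gamma\tau T}\lambda(\{\varphi\le-T\})
\le\int_{\{v<0\}}e^{-2\gamma\tau v}\dl
\le\Big(\frac\pi{1-\gamma}\Big)^n
\exp\Big(\frac{2\gamma\tau^{n+1}TM}{(n+1)^{n+1}}\Big).
\]
Take $\tau=(n+1)M^{-1/n}$, so that the last exponent is $2\gamma TM^{-1/n}$.
With $\theta=M^{1/n}/n<1$, we obtain
\[
\lambda(\{\varphi\le-T\})\le\Big(\frac\pi{1-\gamma}\Big)^n
e^{-2\gamma T/\theta}.\tag{2.8}
\]
Hence, for $\theta<\gamma<1$,
\[
\int_Ke^{-2\varphi}\dl\le\pi^n+\int_0^\infty2e^{2T}
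\lambda(\{\varphi\le-T\})\,dT
\le\pi^n\Big(1+\frac\theta{(1-\gamma)^n(\gamma-\theta)}\Big).
\]
For $\gamma=(1+\theta)/2$ the right side is $\pi^n(1+\theta y^{n+1})$, where
$y=2/(1-\theta)$. This is at most $\pi^ny^{n+1}$, because
$(1-\theta)y^{n+1}=2y^n\ge1$.\qed

\head{(2.9) Remark.}
The constants $C$ and $C'$ depend on the derivatives of $\psi$ and on the
position of $U$ in $\Omega$. They disappear because $k\to\infty$ while $\psi$
is fixed. This is why no compactness argument is needed, and why the final
bound is explicit.

\section*{References}
{\small
\begin{description}\setlength{\itemsep}{0pt}
\item[{[ACKPZ09]}] \AA hag, P., Cegrell, U., Ko\l odziej, S., Ph\d am, H.H.,
Zeriahi, A.: \emph{Partial pluricomplex energy and integrability exponents of
plurisubharmonic functions}; Adv. Math. \textbf{222} (2009), 2036--2058.
\item[{[BB22]}] Berman, R., Berndtsson, B.: \emph{Moser--Trudinger type
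inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese
fondamentale''}; Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022);
arXiv:1109.1263.
\item[{[BBo10]}] Berman, R., Boucksom, S.: \emph{Growth of balls of
holomorphic sections and energy at equilibrium}; Invent. Math. \textbf{181}
(2010), 337--394.
\item[{[Ber04]}] Berman, R.: \emph{Bergman kernels and local holomorphic
Morse inequalities}; Math. Z. \textbf{248} (2004), 325--344.
\item[{[Bern03]}] Berndtsson, B.: \emph{Bergman kernels related to Hermitian
line bundles over compact complex manifolds}; Contemp. Math. \textbf{332}
(2003), 1--17.
\item[{[BT82]}] Bedford, E., Taylor, B.A.: \emph{A new capacity for
plurisubharmonic functions}; Acta Math. \textbf{149} (1982), 1--40.
\item[{[Dem93]}] Demailly, J.-P.: \emph{Monge--Amp\`ere operators, Lelong
numbers and intersection theory}; in Complex Analysis and Geometry, Plenum
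Press, 1993.
\item[{[Dem09]}] Demailly, J.-P.: \emph{Estimates on Monge--Amp\`ere
operators derived from a local algebra inequality}, with an appendix by
A.~Zeriahi; in Complex Analysis and Digital Geometry, Uppsala, 2009;
arXiv:0709.3524.
\item[{[dFEM04]}] de Fernex, T., Ein, L., Musta\c t\u a, M.:
\emph{Multiplicities and log canonical threshold}; J. Algebraic Geom.
\textbf{13} (2004), 603--615.
\item[{[Don05]}] Donaldson, S.K.: \emph{Scalar curvature and projective
embeddings, II}; Q. J. Math. \textbf{56} (2005), 345--356.
\item[{[DWWZ26]}] Deng, J., Wang, J., Wang, X.-J., Zhou, B.:
\emph{Moser--Trudinger inequalities and the complex Monge--Amp\`ere mean
field equation}; arXiv:2611.22876.
\item[{[FO18]}] Fujita, K., Odaka, Y.: \emph{On the K-stability of Fano
varieties and anticanonical divisors}; Tohoku Math. J. \textbf{70} (2018),
511--521.
\item[{[Ran95]}] Ransford, T.: \emph{Potential theory in the complex plane};
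Cambridge University Press, 1995.
\item[{[RTZ21]}] Rubinstein, Y.A., Tian, G., Zhang, K.: \emph{Basis divisors
and balanced metrics}; J. Reine Angew. Math. \textbf{778} (2021);
arXiv:2008.08829.
\item[{[Zak75]}] Zakharyuta, V.P.: \emph{Transfinite diameter, Chebyshev
constants, and capacity for compacta in $\C^n$}; Math. USSR-Sb. \textbf{25}
(1975), 350--364.
\item[{[Zha24]}] Zhang, K.: \emph{A quantization proof of the uniform
Yau--Tian--Donaldson conjecture}; J. Eur. Math. Soc. \textbf{26} (2024);
arXiv:2102.02438.
\end{description}}

\section*{A. Appendix: the optimal dependence on $n^n-M$}

Using $n+1$ products of the $P_\alpha$ instead of one, we can reach the
endpoint $\gamma=1$ in Theorem 1.5. The endpoint inequality was conjectured
in [BB22] and is proved in [DWWZ26], there with the best constant on the
ball. Only the proof given here is new. We write $C_n$ for constants
depending on $n$ alone.

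\begin{claim}{(A.1) Theorem}
Under the hypotheses of Theorem 1.5 and of Theorem 1.1 respectively,
\[
\int_Ue^{-2\psi}\dl\le C_n\exp\Big(\frac{2E}{(n+1)^{n+1}}\Big),
\qquad
\int_Ke^{-2\varphi}\dl\le\frac{C_nR^{2n}e^{2A}}{n-M^{1/n}}.
\]
\end{claim}

\proof The second inequality follows from the first by running (2.7) with
$\gamma=1$. For the first, keep the notation of (2.3) and put
$Q_i=\prod_\alpha P_\alpha^{\alpha_i}$ for $0\le i\le n$. Since
$\sum_\alpha\alpha_i=m$, multiplying powers of (2.4) gives
\[
e^{-2\psi}\le c_i\,|Q_i|^{-2/(km)}\quad\text{on }U,\qquad
c_i=(C'k^n)^{1/k}\prod_\alpha\|P_\alpha\|_k^{2\alpha_i/(km)}.
\]
The geometric mean of $c_0,\dots,c_n$ is $c=(C'k^n)^{1/k}\Delta(k)^{1/m}$.

The polynomial $Q_i$ is monic of exponent $km\,(a_{i1},\dots,a_{in})$, where
$a_{ij}=(km)^{-1}\sum_\alpha\alpha_i\alpha_j>0$. By symmetry, and because
$\sum_{j=0}^na_{ij}=n+1$, there is a number $\beta$ such that
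\[
a_{ij}=1+\beta\big((n+1)\delta_{ij}-1\big),\qquad 0\le i,j\le n.
\]
As $k\to\infty$, $a_{11}$ tends to the mean of $x_1^2$ over the simplex
$\{x\in\R_+^n:\sum x_j\le n+1\}$, which is $2(n+1)/(n+2)$. Hence
$\beta\to1/(n+2)$, and we take $k$ so large that $\beta>0$.

Extracting leading coefficients successively, as in Lemma 2.1, we can write
almost everywhere
\[
|Q_i|^{-2/(km)}=\exp\sum_{j=1}^na_{ij}\,g_{ij}(z_1,\dots,z_j).
\]
Here, for almost every $(z_1,\dots,z_{j-1})$, we have
$g_{ij}=-\frac2d\log|q(z_j)|$ with $q$ monic of degree $d=km\,a_{ij}$.
P\'olya's inequality ([Ran95], Theorems 5.2.5 and 5.3.5) says that for such
$q$ the set $\{|q|\le r^d\}$ has area at most $\pi r^2$. So for
$g_j=\max_ig_{ij}$ and $s\in\R$, the set $\{z_j:g_j\ge s\}$ has area at most
$(n+1)\pi e^{-s}$. Integrating over level sets, we get
\[
\int_\C F(g_j)\dl(z_j)\le(n+1)\pi\int_\R F(s)e^{-s}\,ds
\]
for every nondecreasing $F\ge0$. We use this for $j=n,\dots,1$, starting from
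the function $\min_ic_i\exp\sum_ja_{ij}s_j$, which is nondecreasing in each
variable. The result is
\[
\int_Ue^{-2\psi}\dl\le C_n\int_{\R^n}\min_{0\le i\le n}
c_i\,e^{\beta\ell_i(s)}\,ds,\qquad
\ell_i(s)=(n+1)s_i-\sum_{j=1}^ns_j,\quad s_0=0.
\]
The map $(\ell_0,\dots,\ell_n)$ is an isomorphism from $\R^n$ onto the
hyperplane $\sum y_i=0$ of $\R^{n+1}$. A translation in $s$ therefore
replaces every $c_i$ by $c$. Moreover $\min_i\ell_i(s)\le-|s|/C_n$, so the
integral is at most $C_n\,c\,\beta^{-n}$. Let $k\to\infty$, using (2.5), and
then let $\eps\to0$.\qed

The order of the second bound in $n-M^{1/n}$ is optimal: for
$\varphi=M^{1/n}\log|z|$, the integral of $e^{-2\varphi}$ over the unit ball
is $\frac{\pi^n}{n!}\cdot\frac n{n-M^{1/n}}$.

\end{document}
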